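\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfG}{\mathsf G}
\newcommand{\Ga}{\mathsf G^{\mathrm{alg}}}
\newcommand{\sfK}{\mathsf K}
\newcommand{\sfT}{\mathsf T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Spec}{\operatorname{Spec}}
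\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Griff}{\operatorname{Griff}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\et}{\text{\'et}}

\begin{document}

\title[Roitman's Theorem for One-Cycles]{Roitman's Theorem for One-Cycles over $\Fbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Tate conjecture for divisors on surfaces implies that Bloch's map on $\ell$-power torsion one-cycles is bijective, for every smooth projective variety over $\Fbar$ and every $\ell\neq p$. More generally, it implies that motivic and \'etale motivic cohomology of a $d$-fold agree away from $p$ in weight $d-1$ and in all degrees up to $2d-2$. Unconditionally, we prove that this comparison theorem is equivalent to the statement that the classes of one-cycles always span a saturated submodule of $\ell$-adic cohomology.
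\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth projective variety of dimension $d$ over an algebraically closed field, and fix a prime $\ell$ different from the characteristic. Bloch \cite{bloch} attached to torsion cycles the invariant
\[
\lambda^i_X\colon \CH^i(X)[\ell^\infty]\longrightarrow H^{2i-1}(X_{\et},\Q_\ell/\Z_\ell(i)).
\]
It is bijective for $i=1$ and injective for $i=2$ \cite{MS}. Its bijectivity for $i=d$ is Roitman's theorem \cite{roitman}. For one-cycles on complex varieties both halves of Roitman's theorem fail: $\lambda^{d-1}_X$ need not be surjective for threefolds \cite{BE}, and its kernel can be infinite for fourfolds \cite{schoen-product}. The group $\CH_1(X)/\ell$ can be infinite too \cite{schoen-modn,totaro}.

By a theorem of Alexandrou \cite{alexandrou} (see \cite{RS} for complex varieties), $-\lambda^i_X$ is the restriction to torsion subgroups of the \'etale motivic cycle class map
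\[
\alpha^i_X\colon \CH^i(X)_{\Z_\ell}\longrightarrow H^{2i}_L(X,\Z_\ell(i)).
\]
Roitman's theorem is therefore a case of \'etale descent for motivic cohomology, which Suslin \cite{suslin} proved in all weights $\geq d$. In weight $d-1$ and with finite coefficients, the Rost--Voevodsky theorem \cite{voevodsky} gives descent only in degrees $\leq d-1$, whereas torsion one-cycles are governed by degree $2d-3$.

Over $\Fbar$, one-cycles are known to behave better in some respects. Schoen \cite{schoen-integral} deduced the integral Tate conjecture for one-cycles over $\Fbar$ from the Tate conjecture for divisors on surfaces. He also showed that for $p>2$, $d\leq 4$ and almost all $\ell$, the Tate conjecture implies that the $\ell$-adic Abel--Jacobi maps are surjective \cite{schoen-image}. Colliot-Th\'el\`ene and Kahn \cite[Question 5.4]{CTK} asked whether $H^3_{nr}(X,\Q_\ell/\Z_\ell(2))$ vanishes for threefolds over finite fields. Scavia and Suzuki \cite{SS} recently proved this for the cube of the Fermat cubic curve, apart from some small primes. Assuming the Tate conjecture for surfaces, they also showed that this group is divisible for almost all $\ell$, if $p>2$ and $X$ is liftable. None of these results bounds the kernel of a cycle class map on a general variety. Our first theorem does so.

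\begin{theorem}\label{thm:roitman}
Assume the Tate conjecture for divisors on smooth projective surfaces over finite fields of characteristic $p$. Let $X$ be a smooth projective variety of dimension $d\geq2$ over $\Fbar$ and let $\ell\neq p$ be a prime. Then the maps
\begin{align*}
\lambda^{d-1}_X&\colon \CH_1(X)[\ell^\infty]\longrightarrow H^{2d-3}(X_{\et},\Q_\ell/\Z_\ell(d-1)),\\
\alpha^{d-1}_X&\colon \CH_1(X)_{\Z_\ell}\longrightarrow H^{2d-2}_L(X,\Z_\ell(d-1))
\end{align*}
are isomorphisms.
\end{theorem}

The Tate conjecture enters only through Schoen's theorem \cite{schoen-integral}, which gives condition \ref{it:sat} in the following unconditional result. No conjecture on rational equivalence, such as those of Beilinson or Parshin, is used.

\begin{theorem}\label{thm:main}
Let $\ell\neq p$ be primes. The following are equivalent, where in each statement $X$ runs through all smooth projective varieties over $\Fbar$ of dimension $d\geq1$.
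\begin{enumerate}[label=$(\roman*)$]
\item\label{it:sat} The cokernel of $\cl\colon \CH_1(X)_{\Z_\ell}\to H^{2d-2}_{cont}(X,\Z_\ell(d-1))$ is torsion free.
\item\label{it:finite} For all $r\geq 1$, the map $H^i_M(X,\Z/\ell^r(d-1))\to H^i(X_{\et},\Z/\ell^r(d-1))$ is bijective for $i\leq 2d-3$ and injective for $i=2d-2$.
\item\label{it:integral} The map $H^i_M(X,\Z_\ell(d-1))\to H^i_L(X,\Z_\ell(d-1))$ is bijective for $i\leq 2d-2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:intro}
Under the assumptions of Theorem \ref{thm:roitman}, the following hold for all $r\geq1$.
\begin{enumerate}[label=$(\alph*)$]
\item $H^a(X_{\mathrm{Zar}},\mathcal H^d(\Z/\ell^r))=0$ for $a\leq d-3$. In particular, $H^d_{nr}(X,\Z/\ell^r)=0$ whenever $d\geq 3$.
\item For every quasi-projective variety $U$ over $\Fbar$, the higher Chow groups $\CH_1(U,i;\Z/\ell^r)$ are finite. In particular, $\CH_1(U)/\ell^r$ and $\CH_1(U)[\ell^r]$ are finite.
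\item The group $\Griff_1(X)$ of one-cycles with trivial integral $\ell$-adic class, modulo algebraic equivalence, is $\ell$-divisible. Moreover $\Griff_1(X)[\ell^\infty]\simeq(\Q_\ell/\Z_\ell)^{\rho}$, where $\rho=b_3(X)-\dim N^{d-2}H^{2d-3}_{cont}(X,\Q_\ell)$.
\end{enumerate}
\end{corollary}

The proof treats all degrees by one induction. A cycle which obstructs \'etale descent is supported on a closed subset $Z\subset X$ of small dimension. Using Suslin rigidity and Prym varieties of curve sections, we construct a smooth surjection $\cU\to X$ which has Nisnevich local sections over $Z$, and whose motive generically maps to that of $X$ through a variety of small dimension, modulo $\ell$. The generic fibre of $\cU\to X$ is equivalent to a variety with trivial Albanese. Under condition \ref{it:sat}, this allows us to lift the obstruction to $\cU$, and it then vanishes for dimension reasons.

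The use of the \v Cech nerve of a splitting variety goes back to Voevodsky \cite{voevodsky}. Extending a truncated theory from smooth projective varieties to all motives is the idea behind weight homology \cite{GS}, which is used in the work of Jannsen, Kerz and Saito on Kato's conjecture for zero-cycles \cite{jannsen,KeS}. The relation between the cohomology of $\mathcal H^d$ and one-cycles is studied in \cite{CTV,ma}.

\subsection{Notations}
Throughout, $k=\Fbar$ and $\ell\neq p$. Varieties are integral, separated and of finite type, over $k$ unless another field is named. The subscripts $M$, $L$ and $cont$ refer to motivic, Lichtenbaum and continuous \'etale cohomology. In the first two, $\Z_\ell(n)$ means $\Z(n)\otimes\Z_\ell$. The coniveau filtration is denoted by $N^\ast$. For a complex $E$ we write $\pi_iE=H^{-i}(E)$ and $E/\ell=E\otimes^{\mathbb L}\Z/\ell$, and truncations are indexed homologically. For a variety $U$ over an algebraically closed field, $\Alb(U)$ is the abelian variety which is universal for rational maps from $U$, and $q(U)=\dim\Alb(U)$. We refer to condition \ref{it:sat} of Theorem \ref{thm:main} as $(\mathrm S_\ell)$.

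\section{Truncated \'Etale Homology of Motives}

\subsection{Motives}
Put $R=\Z_{(\ell)}$. Let $\DM$ be the stable $\infty$-category of effective Voevodsky motives over $k$ with coefficients in $R$. Let $\DM_{\gm}$ be its subcategory of compact objects, and let $\Chow\subset\DM_{\gm}$ consist of the retracts of motives of smooth projective schemes. Put $\LL=R(1)[2]$. We use the following results.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} (\cite{MVW}, \cite[Ch.~5]{kelly}.) Every separated $k$-scheme $Z$ of finite type has motives $M(Z),M^c(Z)\in\DM_{\gm}$. The functor $M$ satisfies descent for Nisnevich covers and abstract blow-ups. If $X$ is projective and $Z\subset X$ is closed, there is an exact triangle $M(Z)\to M(X)\to M^c(X\setminus Z)$. For a quasi-projective variety $U$ we have $\pi_i\RHom(\LL,M^c(U))=\CH_1(U,i)\otimes R$, compatibly with restriction to open subsets.
\item\label{M2} (\cite{bondarko}, \cite[\S3]{sosnilo}.) The category $\Chow$ is the heart of a bounded weight structure on $\DM_{\gm}$. Hence it generates $\DM_{\gm}$, and restriction is an equivalence from colimit preserving functors $\DM\to D(\Z_\ell)$ to additive functors $\Chow\to D(\Z_\ell)$.
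\end{enumerate}
Exact functors on $\DM_{\gm}$ are always extended to $\DM$ by colimits. We abbreviate $\mathsf E(M(U))$ to $\mathsf E(U)$.

\begin{lemma}\label{lem:birational}
Let $\mathsf E\colon\DM\to D(\Z_\ell)$ preserve colimits and vanish on $\Chow\otimes\,\LL$. Then $\mathsf E$ inverts dense open immersions of smooth schemes. For every smooth variety $U$ there are a smooth projective variety $Y$ of the same dimension and dense open subsets $U^\circ\subset U$ and $U'\subset Y$ such that $M(U^\circ)$ is a retract of $M(U')$. In particular, $\mathsf E(U)$ is a retract of $\mathsf E(Y)$.
\end{lemma}
\begin{proof}
By \ref{M2}, $\mathsf E$ vanishes on $\DM_{\gm}\otimes\,\LL$. The first claim follows from the Gysin triangles for a smooth stratification of the closed complement. Gabber's theorem \cite[Thm.~2.1]{IT} gives $Y$ and a finite flat morphism $U'\to U^\circ$ of degree prime to $\ell$. Its transposed graph, divided by the degree, is a section of $M(U')\to M(U^\circ)$.
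\end{proof}

\subsection{The defect of \'etale descent}
For $M\in\DM_{\gm}$ put
\[
\sfC(M)=\RHom(\LL,M)\otimes_R\Z_\ell,\qquad
\sfG(M)=\RHom_{\Z_\ell}\big(R\Gamma_{cont}(M,\Z_\ell(1)),\Z_\ell\big)[-2].
\]
For smooth $U$, the group $H_m(U):=\pi_{m-2}\sfG(U)$ is the $m$-th $\ell$-adic homology group of $U$, up to a Tate twist. Since $\sfG(\LL)=\Z_\ell$, functoriality gives a map $\sfC\to\sfG$, and we call its cone $\sfK$. Let $X$ be smooth and projective of dimension $d$. By duality, the map $\pi_i(\sfC(X)/\ell^r)\to\pi_i(\sfG(X)/\ell^r)$ is the comparison map
\begin{equation}\label{eq:comparison}
H^{2d-2-i}_M(X,\Z/\ell^r(d-1))\longrightarrow H^{2d-2-i}(X_{\et},\Z/\ell^r(d-1)).
\end{equation}

By \ref{M2}, there are a colimit preserving functor $\sfT$ and a map $\sfK\to\sfT$ which restrict to $\sfK\to\tau_{\leq0}\sfK$ on $\Chow$. We define
\[
\Ga=\fib(\sfG\to\sfT),\qquad \Phi=\fib(\sfK\to\sfT)/\ell .
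\]
There is then an exact triangle of functors
\begin{equation}\label{eq:triangle}
\sfC/\ell\longrightarrow\Ga/\ell\longrightarrow\Phi .
\end{equation}
Write $\Phi_i=\pi_i\Phi$ and $T_m=\pi_{m-2}\sfT$. The groups $\Phi_i$ are killed by $\ell$.

For smooth projective $Y$, the complex $\sfC(Y)$ is connective. So the only groups $T_m(Y)$ that can be nonzero are
\[
T_0(Y)=H_0(Y),\qquad T_1(Y)=H_1(Y),\qquad T_2(Y)=H_2(Y)/\cl(\CH_1(Y)_{\Z_\ell}).
\]
Moreover, $\Ga(Y)$ is connective and $\pi_0\Ga(Y)=\cl(\CH_1(Y)_{\Z_\ell})$.

\begin{lemma}\label{lem:properties}
The functors $\sfT$ and $\Phi$ vanish on $\Chow\otimes\,\LL$. For a smooth variety $U$ the following hold.
\begin{enumerate}[label=$(\roman*)$]
\item\label{P1} $T_m(U)=0$ for $m\notin\{0,1,2\}$. The map $H_m(U)\to T_m(U)$ is bijective for $m=0$, surjective for $m=1$, and has finite cokernel for $m=2$.
\item\label{P2} $\Phi_i(U)=0$ for $i\leq0$.
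\item\label{P3} Assume $(\mathrm S_\ell)$. Then $T_2(U)$ is a free $\Z_\ell$-module of finite rank, and $\Phi_i(U)=0$ if $\dim U\leq i+1$. If $U$ is projective, then $\Phi_i(U)=\pi_i(\sfK(U)/\ell)$ for $i\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be smooth and projective. By cancellation, the map $\sfC\to\sfG$ on $M(Y)\otimes\LL$ is the map from Suslin homology of $Y$ to $\ell$-adic homology. Both complexes are connective and the map is onto in degree $0$, so $\sfT(M(Y)\otimes\LL)=0$. It is an isomorphism modulo $\ell$ by Suslin--Voevodsky \cite{SV}, \cite[Thm.~10.9]{MVW}. Thus the homotopy groups of $\sfK(M(Y)\otimes\LL)$ are uniquely $\ell$-divisible, and $\Phi(M(Y)\otimes\LL)=0$.

By Lemma \ref{lem:birational}, it now suffices to prove \ref{P1}--\ref{P3} when $U$ is open in a smooth projective variety $Y$. In \ref{P1}, only the case $m=2$ needs an argument. There is an exact sequence $H_2(U)\to H_2(Y)\to\bigoplus_D\Z_\ell$, where $D$ runs through the divisorial components of $Y\setminus U$ and the second map takes intersection numbers. A $\Q_\ell$-divisor which is orthogonal to all curves has trivial class in $H^2_{cont}(Y,\Q_\ell(1))$. So $H_2(Y)$ and its algebraic classes span the same subspace of $\bigoplus_D\Q_\ell$, which proves the claim.

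Item \ref{P2} holds because $\Phi(Y)=(\tau_{\geq1}\sfK(Y))/\ell$.

Under $(\mathrm S_\ell)$ the module $T_2(Y)$ is free, so $\pi_i(\sfT(Y)/\ell)=0$ for $i\geq1$. Hence $\Phi_i(Y)=\pi_i(\sfK(Y)/\ell)$ for $i\geq 1$. By the Rost--Voevodsky theorem \cite{voevodsky}, the map \eqref{eq:comparison} for $Y$ is bijective if $i\geq\dim Y-1$ and injective if $i=\dim Y-2$. So $\pi_i(\sfK(Y)/\ell)=0$ for $i\geq\dim Y-1$. Together with \ref{P2}, this proves \ref{P3}.
\end{proof}

\subsection{\v Cech descent}
Let $X$ be a smooth variety with function field $F$. A smooth separated $F$-scheme $W$ of finite type extends to a smooth scheme $\cW$ over a dense open subset of $X$. The group $T_m(W):=T_m(\cW)$ does not depend on this choice, and it is unchanged if $W$ is replaced by a dense open subset. By spreading out, it is functorial for finite correspondences over $F$ with coefficients in $R$. We write $\check H_n(W,T_m)$ for the $n$-th homology group of the simplicial group $T_m(W^{\bullet+1})$, where products are taken over $F$.

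These groups do not change under finite purely inseparable extensions of $F$. Indeed, a finite flat radicial morphism of smooth schemes induces an isomorphism of motives, as $p$ is invertible in $R$.

We call two smooth $F$-varieties \emph{$\ell$-equivalent} if each has a zero-cycle of degree prime to $\ell$ over the function field of the other.

\begin{lemma}\label{lem:equivalent}
Let $W$ be a smooth $F$-variety. Then $\check H_n(W,T_m)$ is a torsion group for $n\geq1$. If $W$ is $\ell$-equivalent to $W'$, then $\check H_n(W,T_m)$ is a retract of $\check H_n(W',T_m)$.
\end{lemma}
\begin{proof}
The tensor powers of a finite correspondence $\varphi$ of degree one commute with the face maps. They therefore define a map of \v Cech complexes. If $\psi$ is a second one, with the same source and target, the two maps are homotopic by
\[
\sum_{i=0}^n(-1)^i\big(\varphi^{\otimes(i+1)}\otimes\psi^{\otimes(n-i+1)}\big)\circ s_i,
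\]
where $s_i$ repeats the $i$-th coordinate.

With rational coefficients, a closed point of $W$ gives a correspondence $W\to\Spec F\to W$ of degree one. This proves the first claim. For the second, choose a correspondence of degree one from a dense open $W'^\circ\subset W'$ to $W$. The index of a smooth scheme equals that of any dense open subset \cite[Prop.~6.8]{GLL}. So there is also a correspondence of degree one from a dense open $W^\circ\subset W$ to $W'^\circ$. On \v Cech complexes, the composite is homotopic to the isomorphism induced by $W^\circ\subset W$.
\end{proof}

\begin{lemma}\label{lem:cech}
Let $W$ be a smooth geometrically connected $F$-variety. Then $\check H_n(W,T_0)=0$ for $n\geq1$, and $\check H_n(W,T_1)=0$ for $n\geq2$. If $(\mathrm S_\ell)$ holds and $q(W_{\bar F})=0$, then $\check H_n(W,T_2)=0$ for $n\geq1$.
\end{lemma}
\begin{proof}
The simplicial group $T_0(W^{\bullet+1})$ is constant, which gives the first claim.

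Call a cosimplicial abelian group \emph{linear} if its normalized cochain complex vanishes in degrees $\geq2$. Normalization is exact, so this property passes to subquotients and extensions. Constant groups are linear, and so are those of the form $[n]\mapsto B^{\oplus(n+1)}$.

Put $\bar W=W_{\bar F}$ and $\Lambda=\Q_\ell/\Z_\ell$, and omit Tate twists. By Lemma \ref{lem:properties} \ref{P1}, the Pontryagin dual of $T_1(W^{n+1})$ is a subgroup of $H^1(W^{n+1},\Lambda)$. The exact sequence
\[
0\longrightarrow H^1(F,\Lambda)\longrightarrow H^1(W^{n+1},\Lambda)\longrightarrow H^1(\bar W,\Lambda)^{\oplus(n+1)}
\]
shows that this dual is linear. The second claim follows.

For $T_2$, choose a smooth model $f\colon\cW\to X^\circ$ such that the sheaves $R^if_!\Q_\ell$ are lisse. By the K\"unneth formula and Poincar\'e duality, the higher direct images of $\Q_\ell$ from all fibre powers $\cW^{n+1}$ are then lisse and commute with base change. By Lemma \ref{lem:properties} \ref{P1},
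\[
E^n:=\Hom(T_2(W^{n+1}),\Q_\ell)\subset H^2_{cont}(\cW^{n+1},\Q_\ell).
\]
Consider the restriction map $E^n\to H^2_{cont}(\bar W^{n+1},\Q_\ell)$. By the Leray spectral sequence, its kernel is an extension of subquotients of $H^2(X^\circ,\Q_\ell)$ and of $H^1(X^\circ,R^1f_*\Q_\ell)^{\oplus(n+1)}$. So the kernel is linear.

For the image we use the weight filtration \cite{deligne}. In the notation of Lemma \ref{lem:birational}, with $U=\cW^{n+1}$, the pull-back of a class in $E^n$ to $U'$ extends to $Y$. The kernel of this pull-back on $H^2$ is spanned by divisor classes. Hence $E^n$ has weight $2$. The weight one part of $H^1_{cont}(\bar W,\Q_\ell)$ has dimension $2q(\bar W)=0$. So the K\"unneth summands $H^1\otimes H^1$ of $H^2_{cont}(\bar W^{n+1},\Q_\ell)$ have weight $4$, and the image of $E^n$ lies in $H^2_{cont}(\bar W,\Q_\ell)^{\oplus(n+1)}$. Therefore $E^\bullet$ is linear.

Let $N_\bullet$ be the normalized chain complex of $T_2(W^{\bullet+1})$. Its terms are free by $(\mathrm S_\ell)$, and we have just seen that $N_n\otimes\Q=0$ for $n\geq2$. So $N_n=0$ for $n\geq2$. It follows that $\check H_n(W,T_2)=0$ for $n\geq 2$, and that $\check H_1(W,T_2)\subset N_1$ is torsion free. The last group is also torsion by Lemma \ref{lem:equivalent}, so it vanishes.
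\end{proof}

A smooth surjective morphism of varieties $\cU\to X$ will be called \emph{admissible} if its generic fibre $W$ is geometrically connected and, over some finite purely inseparable extension $F'/F$, is $\ell$-equivalent to a smooth geometrically connected $F'$-variety $W_0$ with $q((W_0)_{\bar F})=0$. Taking fibre powers over $X$, we put
\[
\check M(\cU)=\operatorname{colim}_{[n]\in\Delta^{\mathrm{op}}}M(\cU^{n+1}),\qquad N(\cU)=\cone\big(\check M(\cU)\to M(X)\big).
\]

\begin{proposition}\label{prop:descent}
Assume $(\mathrm S_\ell)$ and let $\cU\to X$ be admissible. Then $\pi_i\Ga(N(\cU))=0$ for all $i\geq1$.
\end{proposition}
\begin{proof}
Cohomological descent for smooth surjections gives $\sfG(N(\cU))/\ell=0$. The complexes $\sfG(\cU^{n+1})$ are perfect and lie in degrees $\geq-2$, so each $\pi_i\sfG(N(\cU))$ is a finitely generated $\Z_\ell$-module. Hence $\sfG(N(\cU))=0$, and $\pi_i\Ga(N(\cU))=\pi_{i+1}\sfT(N(\cU))$.

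Consider the spectral sequence
\[
E^2_{n,m}=\check H_n(W,T_m)\Longrightarrow\pi_{n+m-2}\sfT(\check M(\cU)).
\]
We have $E^2_{n,m}=0$ for $n+m\geq3$. For $m=0,1$ this is Lemma \ref{lem:cech} for $W$. For $m=2$ it follows from Lemma \ref{lem:equivalent} and Lemma \ref{lem:cech} for $W_0$. Thus $\pi_i\sfT(\check M(\cU))=0$ for $i\geq1$. Since $\pi_{i+1}\sfT(X)=0$ as well, we get $\pi_{i+1}\sfT(N(\cU))=0$ for $i\geq1$.
\end{proof}

\section{Constructing Admissible Covers}
This section is devoted to the following unconditional statement.

\begin{proposition}\label{prop:cover}
Let $j\geq1$, let $X$ be a smooth projective variety of dimension $d\geq j+2$, and let $Z\subset X$ be closed of dimension at most $j$. There is an admissible morphism $\cU\to X$ with the following properties.
\begin{enumerate}[label=$(\alph*)$]
\item\label{C1} Every point of $Z$ lifts to a point of $\cU$ with the same residue field.
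\item\label{C2} There are a dense open $\cU^\circ\subset\cU$ and a smooth variety $S'$ of dimension $j+1$ such that $M(\cU^\circ)\to M(X)$ is congruent, modulo $\ell\Hom(M(\cU^\circ),M(X))$, to a morphism which factors through $M(S')\oplus M(\Spec k)$.
\end{enumerate}
\end{proposition}

We put $Y=X\times\PP^1$, $c=d-j$ and $F=k(X)$.

\subsection{A complete intersection and its \'etale neighbourhood}

\begin{lemma}\label{lem:S}
There are a very ample line bundle $L$ on $Y$ and sections $g_1,\dots,g_c$ of $H:=L^{\otimes2}$ whose zero scheme $S$ has the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item\label{S1} $S$ is irreducible of dimension $j+1$, and its singular locus has dimension at most $j-1$.
\item\label{S2} For each point $z\in Z$ there is $u\in\PP^1(k)$ with $(z,u)\in S^{\sm}$.
\item\label{S3} $q(S^{\sm})=q(Y)$, and $\pi_1(S^{\sm})\to\pi_1(Y)$ is surjective.
\end{enumerate}
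\end{lemma}
\begin{proof}
Write $Z$ as a finite disjoint union of smooth locally closed subvarieties $Z_a$. Choose pairwise distinct points $u_{a,i}\in\PP^1(k)$ for $0\leq i\leq j$. Let $Z^+\subset Y$ be the disjoint union of the subvarieties $\overline{Z_a}\times\{u_{a,i}\}$, and let $I$ be its ideal sheaf. Take $L$ very ample, such that $I\otimes L$ is globally generated and $L$ separates any $j+1$ points. Let $g_1,\dots,g_c\in H^0(Y,I\otimes H)$ be general.

This linear system defines an immersion of $Y\setminus Z^+$. By Bertini's theorems, $S\setminus Z^+$ is smooth and irreducible of dimension $j+1$. As $\dim Z^+\leq j$, the scheme $S$ is irreducible.

Let $z\in Z_a(k)$. At each of the $j+1$ points $(z,u_{a,i})$, the scheme $Z^+$ is smooth of codimension greater than $c$. The space $H^0(Y,I\otimes H)$ surjects onto the direct sum of the $j+1$ conormal spaces. Hence the tuples $(g_1,\dots,g_c)$ whose differentials are dependent at all these points have codimension at least $j+1>\dim Z_a$. A general tuple is therefore not of this kind for any $z\in Z_a(k)$. This gives \ref{S2} for closed points, and hence for all points. A general $S$ is also smooth at the generic points of $Z^+$, which gives \ref{S1}.

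Let $Y^\circ$ be an affine open subset of $Y\setminus Z^+$ which the linear system maps to an affine space. Since $j+1\geq2$, Deligne's weak Lefschetz theorem for general linear sections \cite[Cor.~3.4.1 and Appendix]{katz} gives $H^1_{cont}(Y^\circ,\Q_\ell)\simeq H^1_{cont}(Y^\circ\cap S,\Q_\ell)$. Comparing the parts of weight one, we get $q(S^{\sm})=q(Y)$. Finally, by \ref{S1}, $S^{\sm}$ contains a smooth complete intersection curve of $Y$. The fundamental group of such a curve surjects onto $\pi_1(Y)$.
\end{proof}

\begin{lemma}\label{lem:V}
There are an affine variety $V$, an \'etale morphism $V\to Y$, a dense open $S^\circ\subset S^{\sm}$ and a $Y$-morphism $s\colon S^\circ\to V$, such that $M(V)\to M(X)$ is congruent modulo $\ell$ to a morphism which factors through $M(S^{\sm})$.
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the henselization of $Y$ at the generic point of $S$. As $k(S)/k$ is separably generated, $\mathcal O$ contains $k(S)$ as a coefficient field, and it is isomorphic to the henselization of $\mathbb A^c_{k(S)}$ at the origin. The morphisms
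\[
\Spec\mathcal O\to Y\to X\qquad\text{and}\qquad\Spec\mathcal O\to\Spec k(S)\to S^{\sm}\to X
\]
agree at the closed point. The presheaf $U\mapsto\CH^d(U\times X)/\ell$ is homotopy invariant and has transfers, and on smooth $k$-schemes it equals $\Hom(M(U),M(X))/\ell$. By rigidity \cite[Thm.~4.4]{SV}, applied over $k(S)$, the two morphisms define the same section of it over $\mathcal O$. They then do so over some connected affine \'etale neighbourhood $V$ of the generic point of $S$.
\end{proof}

We fix these data and put
\[
A=\coker\big(s_*\colon\Alb(S^\circ)\to\Alb(V)\big).
\]
Let $\beta\colon V\to A$ be the natural morphism, normalized so that $\beta\circ s=0$. The kernel of $\Alb(V)\to A$ is connected, so $\beta$ does not lift to any nontrivial connected \'etale cover of $A$. Thus
\begin{equation}\label{eq:beta}
\beta^*\colon H^1(A,\Z/e)\longrightarrow H^1(V,\Z/e)\quad\text{is injective for every prime }e,
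\end{equation}
including $e=p$.

\subsection{The Prym variety of the generic curve section}
Embed $Y$ in a projective space by $H$. Let $B$ be the variety of pairs $(y,\Pi)$, where $\Pi$ is a linear subspace of codimension $d$ meeting $Y$ transversally and $y\in Y\cap\Pi$. It is open in a Grassmann bundle over $Y$. So $B\to X$ is smooth and its generic fibre is a rational $F$-variety.

Let $K$ be the perfect closure of $k(B)$, and let $D\subset Y_K$ be the generic curve $Y\cap\Pi$, with its rational point $y$. By Bertini's irreducibility theorem \cite[Thm.~6.10]{jouanolou}, $D\times_YY'$ is geometrically connected for every variety $Y'$ which is \'etale over $Y$. Let $D'$ be the smooth projective model of $D\times_YV$, and let $J$ and $J'$ be the Jacobians of $D$ and $D'$. As $D'\to D$ is separable, the norm map $J'\to J$ is smooth and surjective. Let $P$ be its kernel. The morphism $\beta$ induces a homomorphism $J'\to A_K$, and we denote its restriction to $P$ by $\theta$.

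For an abelian variety $C$ over $K$, let $t(C)$ be the dimension of the largest isogeny factor of $C_{K\bar F}$ which is defined over $\bar F$. This number is additive in $C$. Suppose that $C$ is the Albanese variety of a geometrically integral $K$-variety $\Gamma$. Descend $\Gamma_{K\bar F}$ to a finite purely inseparable extension of the rational function field $\bar F(B_{\bar F})$, and spread it out to a variety $\Gamma^{\mathrm{tot}}$ over $\bar F$. The base has trivial Albanese variety, so
\begin{equation}\label{eq:trace}
q(\Gamma^{\mathrm{tot}})=t(C),
\end{equation}
see \cite[Ch.~VIII, \S5]{lang}. Recall also that $q$ is invariant under purely inseparable and purely transcendental extensions of function fields.

\begin{lemma}\label{lem:prym}
The group $P$ is an abelian variety, and $\theta\colon P\to A_K$ is surjective with connected kernel. The abelian variety $P_0=(\ker\theta)_{\red}$ satisfies $t(P_0)=0$.
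\end{lemma}
\begin{proof}
For the first sentence we work over $\bar K$. Let $e$ be a prime, and suppose that $a\in H^1(A,\Z/e)$ and $b\in H^1(D_{\bar K},\Z/e)$ have the same pull-back to $D'_{\bar K}$. We claim that $a=0$ and $b=0$.

Let $U\subset Y$ be a dense open subset over which $V_U\to U$ is finite, and put $D^\circ=D_{\bar K}\times_YU$. By the irreducibility statement above, $\pi_1(D^\circ)\to\pi_1(U)$ is surjective. The preimage of $\pi_1(V_U)$ is $\pi_1(D^\circ\times_UV_U)$, and on this subgroup $b$ is induced by $\beta^*a$. So $b$ kills the kernel of $\pi_1(D^\circ)\to\pi_1(U)$. It therefore comes from a class $b_U\in H^1(U,\Z/e)$ whose pull-back to $V_U$ is $\beta^*a$.

The class $b_U$ is unramified on $D_{\bar K}$. By topological invariance of the \'etale site, it is then unramified on the generic curve over $k(B)$. This curve is a limit of smooth $Y$-schemes, and its image contains every point of codimension one. So $b_U$ is unramified in codimension one, and it extends to $Y$ by purity. Its pull-back to $V$ is $\beta^*a$, hence it vanishes on $S^\circ$. By Lemma \ref{lem:S} \ref{S3} we get $b_U=0$. Thus $b=0$, and $a=0$ by \eqref{eq:beta}. This proves the claim.

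If $P$ were disconnected, $J'\to J$ would factor through a nontrivial \'etale isogeny onto $J$. This would give a pair as above with $a=0$ and $b\neq0$. So $P$ is connected, and $\pi_1(P)\to\pi_1(J')\to\pi_1(J)\to0$ is exact. If $\theta$ were not surjective, or had disconnected kernel, there would be a prime $e$ and a nonzero $a\in H^1(A,\Z/e)$ with $\theta^*a=0$. Its pull-back to $J'$ would come from $J$, contrary to the claim.

The total space of $D\times_YV$ over $\bar F$ is birational to a Grassmann bundle over $V_{\bar F}\times\PP^1$. So $t(J')=q(V)$ by \eqref{eq:trace}, and likewise $t(J)=q(Y)$. Since $J'$ is isogenous to $J\times A_K\times P_0$, we find
\[
t(P_0)=q(V)-q(Y)-\dim A\leq q(S^\circ)-q(Y)=0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:cover}}
Choose $\nu$ such that $n=1+\nu\deg D$ is at least $2g(D')+1$. Let $\mathcal P\to B$ be the projective bundle whose fibre over $(y,\Pi)$ is the linear system $|\mathcal O(y)\otimes H^{\otimes\nu}|$ on the curve $Y\cap\Pi$. Let $\cV\to\mathcal P$ be the scheme of lifts $E\to V$ of the morphism $E\to Y$, where $E$ is the universal divisor. It is the Weil restriction of an affine \'etale morphism along a finite flat one. So it is \'etale over $\mathcal P$, and hence smooth over $B$ and over $X$. Summing $\beta$ along $E$ defines a morphism $\kappa\colon\cV\to A$.

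By Poincar\'e reducibility there is a homomorphism $\sigma\colon A_K\to P$ with $\theta\circ\sigma=[h]$ for some $h\geq1$. After multiplying $\sigma$ by the index of $D'$, we may assume that for every field $K_1\supset K$ the elements of $\sigma(A(K_1))$ are represented by line bundles on $D'_{K_1}$. Write $h=\ell^mh'$ with $h'$ prime to $\ell$, and put
\[
\cU=\cV\times_{\kappa,A,[\ell^m]}A .
\]
This is a finite \'etale cover of $\cV$.

\smallskip
\emph{Step 1: surjectivity and property \ref{C1}.}
Let $y\in Y(k)$. A general curve section through $y$ is smooth and meets the image of $V$. A general divisor $E$ on it is reduced and contained in this image, so it lifts to $V$. Hence $\cU\to X$ is surjective.

Let $z\in Z$, and choose $y=(z,u)\in S^{\sm}$ by Lemma \ref{lem:S} \ref{S2}. Over the infinite field $k(z)$, let $\Pi$ be cut out by $g_1,\dots,g_c$ and by $j$ general hyperplanes through $y$. Since $H=L^{\otimes2}$, Bertini's theorem applies to hyperplanes through $y$. By Lemma \ref{lem:S} \ref{S1}, $Y\cap\Pi$ is then a smooth curve in $S^{\sm}$, and all but finitely many of its points lie in $S^\circ$. A general divisor $E$ of our linear system is contained in $S^\circ$, and $s$ lifts it to $V$. This gives a $k(z)$-point of $\cV$ above $z$. At this point $\kappa=0$, because $\beta\circ s=0$. So the point lifts to $\cU$.

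\smallskip
\emph{Step 2: admissibility.}
Let $Q\subset\Pic^n(D')$ be the $P$-torsor of classes with norm $\mathcal O(y)\otimes H^{\otimes\nu}$. Let $\Sigma\to Q$ be the scheme of effective divisors on $D'$ with class in $Q$. \'Etale locally on $Q$, it is a projective bundle. The generic fibre $\cV_K$ of $\cV\to B$ is the open subscheme of $\Sigma$ of divisors that lie in $D\times_YV$ and map isomorphically to their image in $D$. It meets every geometric fibre of $\Sigma\to Q$. Indeed, line bundles of degree $n$ on $D'$ are very ample, so a general member of such a fibre is reduced, avoids any given finite set, and has no two points with the same image in $D$.

The map $\kappa$ factors through a $\theta$-equivariant map $\bar\kappa\colon Q\to A_K$. By Lemma \ref{lem:prym}, the scheme $Q\times_{\bar\kappa,A,[e]}A$ is geometrically irreducible for every $e\geq1$. Hence so is $\cV_K\times_{A,[e]}A$. As $\cU$ is smooth over $B$, it follows that $\cU$ is a variety and that the generic fibre $W$ of $\cU\to X$ is geometrically connected.

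Put $Q_0=\bar\kappa^{-1}(0)_{\red}$ and $\Sigma_0=\cV_K\times_QQ_0$. Then $Q_0$ is a $P_0$-torsor, and $\Sigma_0$ is a smooth geometrically connected $K$-variety with Albanese variety $P_0$. Descend $\Sigma_0$ to a finite extension of $k(B)$ inside $K$ and spread it out. For a suitable finite purely inseparable extension $F'/F$, we obtain a smooth geometrically connected $F'$-variety $W_0$ such that $K(\Sigma_0)$ is purely inseparable over $F'(W_0)$. By \eqref{eq:trace} and Lemma \ref{lem:prym}, $q((W_0)_{\bar F})=0$.

We show that $W_{F'}$ and $W_0$ are $\ell$-equivalent. Since $\Sigma_0\times\{0\}\subset\cU_K$, the variety $W$ has a point over a purely inseparable extension of $F'(W_0)$. Conversely, let $K_1$ be the residue field at the generic point $(E',b)$ of the irreducible scheme $\cV_K\times_{A,[h]}A$. This scheme is finite and flat over $\cU_K$, and the degree is a power of $h'$. So $K_1$ is a union of finite extensions of $F'(W)$ of degree prime to $\ell$. The class $[E']-\sigma(b)$ is a $K_1$-point of $Q_0$, and it lies over the generic point of $Q_0$. It is represented by a line bundle, so the fibre of $\Sigma_0$ over it is a dense open subset of a projective space over $K_1$. Hence $W_0$ has a point over a purely transcendental extension of $K_1$, and therefore over the infinite field $K_1$. Thus $\cU\to X$ is admissible.

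\smallskip
\emph{Step 3: property \ref{C2}.}
In $\CH_0(Y_{k(\cU)})$ we have $[y]=[E]-\nu\,c_1(H)^{d+1}$. The divisor $E$ with its lift to $V$ is a finite correspondence from $\cU$ to $V$, and the last term is defined over $k$. So on a dense open $\cU^\circ\subset\cU$, the morphism $M(\cU^\circ)\to M(X)$ is the difference of a morphism that factors through $M(V)\to M(X)$ and one that factors through $M(\Spec k)$. By Lemma \ref{lem:V}, property \ref{C2} holds with $S'=S^{\sm}$.\qed

\section{Comparing Motivic and \'Etale Cohomology in Weight $d-1$}

\begin{proposition}\label{prop:vanishing}
Assume $(\mathrm S_\ell)$. Then $\Phi=0$.
\end{proposition}
\begin{proof}
By \ref{M2}, it suffices to show that $\Phi_j(X)=0$ for all $j$ and all smooth projective varieties $X$. We argue by induction on $j$, the case $j\leq0$ being Lemma \ref{lem:properties} \ref{P2}. Let $j\geq1$. By the induction hypothesis and Lemma \ref{lem:birational},
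\begin{equation}\label{eq:induction}
\Phi_i(U)=0\quad\text{for all }i<j\text{ and all smooth varieties }U.
\end{equation}
By Lemma \ref{lem:properties} \ref{P3}, we may assume that $\dim X\geq j+2$. Let $\xi\in\Phi_j(X)$.

The boundary of $\xi$ in the triangle \eqref{eq:triangle} lies in $\CH_1(X,j-1;\Z/\ell)$. It is represented by a cycle of dimension $j$ on $X\times\Delta^{j-1}$, so it vanishes on the complement of a closed subset $Z\subset X$ of dimension at most $j$. If $j=1$, we add to $Z$ finitely many curves whose classes generate $\pi_0\Ga(X)$. Put $M'=M^c(X\setminus Z)$. The image of $\xi$ in $\Phi_j(M')$ then lifts to a class
\[
\eta\in\pi_j(\Ga(M')/\ell).
\]

Let $\cU\to X$ be given by Proposition \ref{prop:cover}. It is smooth and satisfies \ref{C1}, so there is a Nisnevich cover $Z'\to Z$ with an $X$-morphism $Z'\to\cU$. Passing to \v Cech nerves and using \ref{M1}, we see that $M(Z)\to M(X)$ factors through $\check M(\cU)$. Therefore $M(X)\to N(\cU)$ factors through a morphism $M'\to N(\cU)$.

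We claim that $\eta$ maps to zero in $\pi_j(\Ga(N(\cU))/\ell)$. For $j\geq2$ this whole group vanishes, by Proposition \ref{prop:descent}. Let $j=1$. The abstract blow-up square for the normalization of $Z$ shows that $\Ga(Z)$ is connective, and $\pi_0\Ga(Z)\to\pi_0\Ga(X)$ is onto by the choice of $Z$. So $\pi_0\Ga(M')=0$, and $\eta$ lifts to $\pi_1\Ga(M')$. The claim now follows from $\pi_1\Ga(N(\cU))=0$.

Consequently $\xi$ maps to zero in $\Phi_j(N(\cU))$, and so it comes from $\Phi_j(\check M(\cU))$. By \eqref{eq:induction}, applied to the fibre powers of $\cU$, the map $\Phi_j(\cU)\to\Phi_j(\check M(\cU))$ is surjective. Hence $\xi$ lies in the image of $\Phi_j(\cU)=\Phi_j(\cU^\circ)$. By \ref{C2}, the map $\Phi_j(\cU^\circ)\to\Phi_j(X)$ factors through $\Phi_j(S')\oplus\Phi_j(\Spec k)$. This group vanishes by Lemma \ref{lem:properties} \ref{P3}, since $\dim S'=j+1$. So $\xi=0$.
\end{proof}

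\begin{corollary}[=Theorem \ref{thm:main}]\label{cor:main}
Conditions \ref{it:sat}, \ref{it:finite} and \ref{it:integral} of Theorem \ref{thm:main} are equivalent.
\end{corollary}
\begin{proof}
Assume \ref{it:sat}. By Proposition \ref{prop:vanishing} and Lemma \ref{lem:properties} \ref{P3}, we have $\pi_i(\sfK(X)/\ell)=0$ for $i\geq1$. By induction on $r$, the same holds for $\sfK(X)/\ell^r$. In view of \eqref{eq:comparison}, this is \ref{it:finite}.

Assume \ref{it:finite}, and let $E$ be the cone of $R\Gamma_M(X,\Z_\ell(d-1))\to R\Gamma_L(X,\Z_\ell(d-1))$. Then $H^i(E\otimes^{\mathbb L}\Q_\ell/\Z_\ell)=0$ for $i\leq2d-3$. As $E\otimes\Q=0$, we have $E\simeq(E\otimes^{\mathbb L}\Q_\ell/\Z_\ell)[-1]$. So $H^i(E)=0$ for $i\leq 2d-2$, which gives \ref{it:integral}.

Finally, \ref{it:integral} implies \ref{it:sat}, because $H^{2d-2}_L(X,\Z_\ell(d-1))\to H^{2d-2}_{cont}(X,\Z_\ell(d-1))$ has torsion free cokernel \cite[Cor.~3.5]{kahn}.
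\end{proof}

\begin{corollary}[=Theorem \ref{thm:roitman}]
Assume the Tate conjecture for divisors on smooth projective surfaces over finite fields of characteristic $p$. Then $(\mathrm S_\ell)$ holds, and $\lambda^{d-1}_X$ and $\alpha^{d-1}_X$ are bijective for every smooth projective variety $X$ of dimension $d\geq2$.
\end{corollary}
\begin{proof}
By Schoen's theorem \cite[Thm.~0.5]{schoen-integral}, the image of $\CH_1(X)_{\Z_\ell}$ in $H^{2d-2}_{cont}(X,\Z_\ell(d-1))$ consists of all classes with finite Galois orbit, for a model of $X$ over a finite field. The torsion subgroup of this cohomology group is finite. So a class has finite orbit as soon as a nonzero multiple of it does, and $(\mathrm S_\ell)$ follows.

By Corollary \ref{cor:main}, $\alpha^{d-1}_X$ is bijective. As $X$ is projective and $k$ is algebraically closed, the Bockstein map identifies $H^{2d-3}(X_{\et},\Q_\ell/\Z_\ell(d-1))$ with the torsion subgroup of $H^{2d-2}_L(X,\Z_\ell(d-1))$. Under this identification, $\alpha^{d-1}_X$ restricts to $-\lambda^{d-1}_X$ on torsion cycles \cite[Thm.~1.1]{alexandrou}. So $\lambda^{d-1}_X$ is bijective.
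\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
$(a)$ Let $\epsilon\colon X_{\et}\to X_{\mathrm{Zar}}$ be the natural map. By \cite{voevodsky} and Artin vanishing, the cone of $\Z/\ell^r(d-1)\to R\epsilon_*\Z/\ell^r(d-1)$ is $\mathcal H^d(\Z/\ell^r(d-1))[-d]$. By Theorem \ref{thm:main} \ref{it:finite}, its cohomology vanishes in degrees $\leq2d-3$.

$(b)$ Proposition \ref{prop:vanishing} gives $\sfC(M^c(U))/\ell^r\simeq\Ga(M^c(U))/\ell^r$. The functor $\Ga$ takes $\Chow$, and hence $\DM_{\gm}$, to perfect complexes of $\Z_\ell$-modules. So the groups $\CH_1(U,i;\Z/\ell^r)$ are finite. The last assertion follows from the cases $i=0$ and $i=1$.

$(c)$ Let $z$ be a one-cycle with $\cl(z)=0$, and let $\ell^{a}$ kill the torsion of $H^{2d-2}_{cont}(X,\Z_\ell(d-1))$. By Theorem \ref{thm:main} \ref{it:finite}, $z=\ell^{a+1}z'$ for some $z'$. Then $\cl(\ell^az')=0$, which proves divisibility.

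Up to sign, $\cl$ is given on torsion cycles by $\lambda^{d-1}_X$ followed by the Bockstein map \cite{CTSS}. So $\lambda^{d-1}_X$ identifies the $\ell$-power torsion cycles of class zero with $H^{2d-3}_{cont}(X,\Z_\ell(d-1))\otimes\Q_\ell/\Z_\ell$, which has corank $b_3(X)$. The algebraically trivial cycles are generated by the images, under correspondences, of the divisible torsion groups $\Pic^0(C)$, where $C$ runs through the smooth projective curves over $k$. The corresponding images of $H^1_{cont}(C,\Q_\ell)$ span $N^{d-2}H^{2d-3}_{cont}(X,\Q_\ell)$. Indeed, they are supported on surfaces, and conversely, by alterations and weights, this space is spanned by the Gysin images of $H^1$ of smooth projective surfaces. As Bloch's map commutes with correspondences \cite{bloch}, the formula follows.
\end{proof}

\end{document}
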